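# Bounce Action for Quantum Depinning of Commensurate Charge Density Waves with One and Many Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the WKB exponent for quantum depinning of a one-dimensional commensurate charge-density wave (CDW) at zero temperature, keeping all degrees of freedom of the phase. For one impurity of arbitrary strength we obtain the exact condition for enhanced tunneling at every field, and the threshold law with exponent 5/4 together with its coefficient. At a strong impurity the tunneling path loses its reflection symmetry, and the action falls to as little as one half of the one-particle value. At a weak impurity a single quadrature gives the whole crossover within a proven factor 1.09. For many weak impurities we show that the exponent is set by the largest cluster, which acts as one point force.

## 1. Introduction

The rate of macroscopic quantum tunneling is governed by the action of the bounce [1]. In a real sample the bounce often forms at a defect, and the commensurate CDW is one of the simplest systems in which this can be studied.

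For the clean chain, Nakaya and Hida (NH) found an action linear in the distance from the threshold field [2]. Yumoto, Fukuyama and Matsukawa showed that one impurity can lower the threshold [3]. Yumoto, Fukuyama, Matsukawa and Nagaosa (YFMN) then reduced the tunneling problem to the phase at the impurity site [4]. They obtained $\Gamma\propto\exp[-\gamma(1-\varepsilon/\varepsilon_c)^\alpha]$, with a numerical $\alpha$ that depends on the impurity strength $v$. Their approximation becomes unreliable for $v>2$, and for small $v$ their $\gamma$ is about three times the NH value.

Kato treated a weak impurity as a point force in a cubic potential [5]. He computed the crossover numerically, and found the exponent 5/4 in a one-mode approximation. Both [4] and [5] expect the one-impurity result to describe dilute impurities. Recent work on defect-seeded decay concerns variational formulations and the symmetry of the bounce along the defect [6]. General bounds on the action are known for homogeneous systems [7].

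In this paper we bound the action of the full field from both sides. This gives the condition for enhancement, eq. (11), and the threshold law for every $v$, eq. (16). It also reveals a symmetry-breaking transition at large $v$, eq. (19), and gives the crossover at small $v$ in closed form, eq. (26). Finally we treat randomly placed impurities, eq. (30). We find that the one-impurity description fails in a long chain even when the impurities are dilute.

## 2. The Model and the Threshold Field

We use the dimensionless model of [4], with the impurity at $x=0$. The commensurability is $M\ge3$, the field satisfies $0<\varepsilon<\varepsilon_T=1/M$, and $v>0$. We write $\beta=-\chi\in[-\pi/M,\pi/M]$ for the phase preferred by the impurity. The energy is

$$E[\phi]=\int{\rm d}x\left[\tfrac12\phi'^2+U(\phi)-U(\phi_0)\right]+I(\phi(0)),\tag{1}$$

where

$$U=-\varepsilon\phi+\frac{1-\cos M\phi}{M^2},\qquad I=-v\cos(\phi-\beta),\qquad \phi_0=\frac{\arcsin M\varepsilon}{M}.$$

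Let $\phi_s(x)$ be the metastable state, and let $\|\cdot\|$ be the $L^2$ norm in $x$. The Euclidean action, in units of the constant $C$ of [4], is

$$S[\phi]=\int{\rm d}\tau\left\{\tfrac12\|\dot\phi\|^2+E[\phi]-E[\phi_s]\right\}.$$

We define the WKB exponent as the height of the lowest pass of $S$:

$$\Gamma\propto\exp(-CB/\hbar),\qquad B=\inf_{\rm families}\ \max_{0\le s\le1}S[\phi^s].\tag{2}$$

A family starts at $\phi_s$, ends at a configuration with $S<0$, and has $\phi^s-\phi_s$ continuous in $H^1(\mathbb R^2)$. We consider decay into the adjacent commensurate state, so we require $|\phi-\phi_0|\le2\pi/M$. This restriction is needed only in Sec. 3.2. The clean quantities are written $E_0,S_0,B_0$. Positive constants whose values do not matter are written $c,c'$.

We first need the static solution, whose equations were given in [3]. Put $P(\phi)=\sqrt{2[U(\phi)-U(\phi_0)]}$. Then $|\phi_s'|=P(\phi_s)$, and the phase $p=\phi_s(0)$ lies between $\phi_0$ and $\beta$ and obeys

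$$2P(p)=v|\sin(\beta-p)|.\tag{3}$$

Suppose $\beta\le\phi_0$. Every configuration with $\phi\le\phi_0$ satisfies

$$E[\phi]\ge2\int_{\phi(0)}^{\phi_0}P\,{\rm d}\phi+I(\phi(0)).$$

The right side is larger for $\phi(0)<\beta$ than at $\beta$. It is convex on $[\beta,\phi_0]$, and its minimum is at the root of eq. (3). Hence $\phi_s$ minimizes $E$ among all $\phi\le\phi_0$.

Suppose next $\beta>\phi_0$. Then $p$ is the first root above $\phi_0$ of

$$G(p,\varepsilon)=2[U(p)-U(\phi_0)]-\frac{v^2}{4}\sin^2(\beta-p).$$

The derivatives of $G$ are

$$G_\varepsilon=-2(p-\phi_0),\qquad G_p=2U'(p)+\frac{v^2}{4}\sin2(\beta-p),$$

$$-G_{pp}=\frac{v^2}{2}\cos2(\beta-p)-2\cos Mp.\tag{4}$$

If $G_p=0$ in $(\phi_0,\beta)$, then $U'(p)<0$, so that $\pi/2M<p<\pi/M$. Both terms on the right of eq. (4) are then positive. Thus $G$ has at most one critical point in this interval, and it is a nondegenerate maximum.

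For $\beta\le\pi/2M$ we have $G(\beta)>0$, and the threshold stays at $\varepsilon_c=\varepsilon_T$. For $\beta>\pi/2M$ the maximum of $G$ over $[\phi_0,\beta]$ is positive at $\varepsilon=0$ and negative at $\varepsilon_T$. It decreases strictly while it is nonnegative, so it vanishes at a unique $\varepsilon_c<\varepsilon_T$. It is then attained at an interior point $p_c$, because $G(\beta)=0$ would imply $G_p(\beta)<0$.

At this threshold we define

$$d=p_c-\phi_0,\qquad K=-G_{pp}>0,\qquad P_c=P(p_c),\qquad N=2\int_{\phi_0}^{p_c}P\,{\rm d}\phi.\tag{5}$$

With $\eta=\varepsilon_c-\varepsilon$, the slope of $G$ at the first root is

$$G_p=2\sqrt{Kd\eta}\,[1+O(\sqrt\eta)].\tag{6}$$

The fluctuation operator is $H=-\partial_x^2+\cos M\phi_s+v\cos(\beta-p)\delta(x)$. The positive function $\psi=P(\phi_s)=|\phi_s'|$ satisfies

$$H\psi=G_p\,\delta(x).\tag{7}$$

Therefore $H>0$ below the threshold. At $\varepsilon_c$, $\psi$ is the zero mode and $\|\psi\|^2=N$.

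## 3. Quantum Depinning in the Presence of One Impurity

### 3.1 Bounds on the Bounce Action

We use two inequalities, both variants of the minimal-path formulation of tunneling [1, 8].

For the lower bound, let $r=\|\phi-\phi_*\|$ for a fixed reference $\phi_*$, and let $r_s$ be its value at $\phi_s$. Suppose that $E[\phi]-E[\phi_s]\ge\mathcal W(r)\ge0$ whenever $r\le r_e$, where $r_e>r_s$.

Along a family, $\max_\tau r$ varies continuously, and it must exceed $r_e$ before $S$ can be negative. When it equals $r_e$, the inequality $|\dot r|\le\|\dot\phi\|$ gives $S\ge\int|\dot r|\sqrt{2\mathcal W}\,{\rm d}\tau$. Since $r\to r_s$ as $\tau\to\pm\infty$,

$$B\ge2\int_{r_s}^{r_e}\sqrt{2\mathcal W(r)}\,{\rm d}r.\tag{8}$$

For the upper bound, let $\phi_q(x)$ be a smooth curve of static configurations starting at $\phi_s$. Suppose that $E[\phi_q]-E[\phi_s]$ is positive up to $q_e$ and negative just beyond it.

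We follow the motion of zero Euclidean energy along this curve and reverse it at a variable point. As that point approaches $q_e$, the action increases to the WKB integral. Going slightly beyond $q_e$ and waiting there then makes $S$ negative at an arbitrarily small extra cost. Hence

$$B\le2\int^{q_e}\sqrt{2(E[\phi_q]-E[\phi_s])}\;\|\partial_q\phi_q\|\,{\rm d}q.\tag{9}$$

For a cubic barrier we shall use

$$2\int_0^{3\lambda/2g}\sqrt{\lambda r^2-\tfrac23gr^3}\,{\rm d}r=\frac65\frac{\lambda^{5/2}}{g^2}.\tag{10}$$

### 3.2 The Condition for Enhancement

First let $\beta\le\phi_0$. Put $\phi_+=\max(\phi,\phi_0)$ and $\phi_-=\min(\phi,\phi_0)$. Then

$$E[\phi]=E[\phi_-]+E_0[\phi_+]+I(\phi_+(0))-I(\phi_0).$$

We showed in Sec. 2 that $E[\phi_-]\ge E[\phi_s]$. We also have $I\ge I(\phi_0)$ on $[\phi_0,\phi_0+2\pi/M]$, because $2(\phi_0-\beta)+2\pi/M\le5\pi/M<2\pi$. Thus $S[\phi]\ge S_0[\phi_+]$.

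Taking maxima and minima preserves the continuity of a family, so $B\ge B_0$. The opposite inequality follows by moving a clean family with $\phi\ge\phi_0$ far from the impurity and adding $\phi_s-\phi_0$ to it.

Next let $\beta>\phi_0$. Here we use a known result for $-\Delta u=g(u)$ in the plane [9]. Let $g$ be continuous, odd and bounded, with $g'(0)<0$ and with a primitive $\int_0^ug$ that is positive somewhere. Then there is a positive, radial, decaying solution of least action, and its action equals the height of the pass. The pass is attained by a family of multiples of dilations of this solution, with both factors bounded.

We take $g(u)=-U'(\phi_0+u)$ for $0\le u\le2\pi/M$ and $g=0$ for larger $u$. Cutting $u$ off at $2\pi/M$ does not raise the action. We thus have an optimal clean family $\phi^s\ge\phi_0$ which tends to $\phi_0$ far from its center, uniformly in $s$.

We place this center so far from the impurity that $\phi^s(\tau,0)<p$ for all $s$ and $\tau$. The bulk action densities of the maximum and the minimum of two functions add up to those of the two functions. Therefore

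$$S[\max(\phi_s,\phi^s)]=S_0[\phi^s]-S_0[\min(\phi_s,\phi^s)].$$

The minimum takes values in $[\phi_0,p]$, where $U\ge U(\phi_0)$. Its action is therefore strictly positive, except at the start of the family. So $\max(\phi_s,\phi^s)$ is an admissible family whose action stays strictly below $B_0$.

We conclude that, for every $v>0$ and $0<\varepsilon<\varepsilon_c$,

$$\boxed{B<B_0\ \ \text{if}\ \ \phi_0(\varepsilon)<\beta,\qquad B=B_0\ \ \text{if}\ \ \phi_0(\varepsilon)\ge\beta.}\tag{11}$$

For a linear force in the cubic model this sign rule was noted by Kato [5]. Equation (11) extends it to all fields and strengths. For $0<\beta<\pi/2M$ the impurity does not change the threshold, yet it lowers the action exactly when $M\varepsilon<\sin M\beta$.

The enhancement does not need the bound state of $H$ to which it was attributed in [4]. If $\beta-\phi_0$ is small and positive, $\cos M\phi_s$ lies below its value at infinity by at most $O(\beta-\phi_0)e^{-c|x|}$. Since $\int e^{-c|x|}w^2\le c'[w(0)^2+\|w'\|^2]$, the repulsive delta term excludes a bound state. Nevertheless $B<B_0$.

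### 3.3 The Tunneling Rate near the Threshold Field

Let $\beta>\pi/2M$, and put $w=\phi-\phi_s$ and $r=\|w\|$. Taylor expansion gives $E[\phi]-E[\phi_s]=W_3[w]+R$, where

$$W_3=\tfrac12\langle w,Hw\rangle-\tfrac13T[w],\qquad T[w]=-\tfrac12\int U'''(\phi_s)w^3{\rm d}x-\tfrac12I'''(p)w(0)^3,$$

and $|R|\le c\,[\int w^4+vw(0)^4]$. The coefficient $I'''(p)=2P(p)$ is bounded uniformly in $v$.

We split $w=w_\parallel+w_\perp$, where $w_\parallel$ is the projection on the soft modes of $H$. At fixed $v$ there is one soft mode $\Phi_0$, with eigenvalue $\lambda_0$. In Sec. 3.4 there are two.

The rest of the spectrum is bounded away from zero, and $H\ge-\partial_x^2-1$. Hence $\langle w_\perp,Hw_\perp\rangle\ge c\|w_\perp\|_{H^1}^2$. The normalized soft modes are bounded in $H^1$, and the quadratic form of $H$ shows that $v\Phi(0)^2$ is bounded for each of them. With $\sup w^2\le\|w\|\,\|w'\|$ we obtain

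$$|T[w]-T[w_\parallel]|\le c\left(r^2\|w_\perp\|_{H^1}+r\|w_\perp\|_{H^1}^2\right),$$

$$|R|\le c\left(r^4+(1+v)r^2\|w_\perp\|_{H^1}^2\right).$$

Let $r=O(\lambda_0)$, and let $(1+v)\lambda_0^2$ be small. Completing the square in $\|w_\perp\|_{H^1}$ gives

$$E[\phi]-E[\phi_s]\ge W_3[w_\parallel]+\tfrac12\lambda_0\|w_\perp\|^2-cr^4.\tag{12}$$

For $w_\perp=0$ the two sides differ by $O(r^4)$.

With one soft mode, the right side of eq. (12) is at least $\frac12\lambda_0r^2-\frac13gr^3-cr^4$, where $g=T[\Phi_0]$ is shown below to be positive. We apply eq. (8) with $\phi_*=\phi_s$, and eq. (9) to the line $\phi_s+q\Phi_0$. The quartic term acts as a shift of $\lambda_0$ by $O(\lambda_0^2)$. By eq. (10),

$$B=\frac65\frac{\lambda_0^{5/2}}{g^2}\,[1+O(\lambda_0)].\tag{13}$$

It remains to find $\lambda_0$ and $g$. The operator $H$ depends smoothly on $p$, so $\Phi_0=\psi/\sqrt N+O(\sqrt\eta)$. Multiplying eq. (7) by $\Phi_0$ gives

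$$\lambda_0=\frac{G_p\Phi_0(0)}{\langle\Phi_0,\psi\rangle}=\frac{2P_c\sqrt{Kd\eta}}{N}\,[1+O(\sqrt\eta)].\tag{14}$$

Integration by parts gives

$$\int U'''\psi^3{\rm d}x=2\int_{\phi_0}^{p}U'''P^2{\rm d}\phi=2\left[U''P^2-U'^2\right]_{\phi=p}.$$

At the threshold $2U'(p_c)=-vP_c\cos(\beta-p_c)$. Together with eqs. (3) and (4), this yields

$$T[\psi]=\tfrac12KP_c^2,\qquad g=\frac{KP_c^2}{2N^{3/2}}+O(\sqrt\eta).\tag{15}$$

We thus obtain, for every $v>0$ and $\pi/2M<\beta\le\pi/M$,

$$\boxed{B=B_1\left[1+O(\sqrt{\varepsilon_c-\varepsilon})\right],\qquad B_1=\frac{96\sqrt2}{5}\,\frac{\sqrt N\,d^{5/4}}{(KP_c^2)^{3/4}}\,(\varepsilon_c-\varepsilon)^{5/4}.}\tag{16}$$

The exponent is $\alpha=5/4$ independently of $v$ and $\chi$, and $\gamma$ requires only the quadrature $N$. The one-particle action of YFMN has the same leading term, because their mass tends to $N/P_c^2$. Their $v$-dependent $\alpha$ is therefore an effective exponent for a finite range of fields.

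### 3.4 A Strong Impurity

The error in eq. (16) is not uniform in $v$, because a strong impurity nearly cuts the chain in two. We now let $v\to\infty$ at fixed $v^2\eta$, and write $\simeq$ for equality up to a factor $1+o(1)$.

In this limit $p\to\beta$, and $\varepsilon_c$ tends to the field $\varepsilon_\infty$ at which $P(\beta)=0$. Put $b=|U'(\beta)|>0$ at this field. Since $G_{pp}\simeq-v^2/2$ near $p$, the argument for eq. (6) gives $G_p\simeq v\sqrt{2d\eta}$. The formula for $G_p$ then gives $vP(p)\simeq G_p+2b$.

In each parity sector, $H$ converges in the norm-resolvent sense to the Dirichlet operator on the half-line. The ground state of that operator is $\psi$, with eigenvalue zero, and a gap lies above it. Hence there are exactly two soft modes,

$$\Phi_0\to\psi/\sqrt N,\qquad \Phi_1\to{\rm sgn}(x)\,\psi/\sqrt N.$$

By the eigenvalue equation their slopes at $x=0+$ tend to $b/\sqrt N$.

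The jump condition gives $\Phi_0(0)\simeq2b/(v\sqrt N)$, which we insert into the first equality of eq. (14). For the odd mode, Green's identity gives $\lambda_1\int_0^\infty\Phi_1\psi\,{\rm d}x=\Phi_1'(0)P(p)$. Hence

$$\lambda_0\simeq\frac{2bG_p}{vN},\qquad\lambda_1\simeq\frac{2bP(p)}{N},\qquad\frac{\lambda_1}{\lambda_0}\to1+\mu,\qquad\mu=\frac{\sqrt2\,b}{v\sqrt{d\eta}}.\tag{17}$$

Also $g\simeq b^2/N^{3/2}$, so that $\frac65\lambda_0^{5/2}/g^2\simeq B_1$. Equation (12) applies because $v\lambda_0^2\to0$.

For $w_\parallel=q(\Phi_0\cos\vartheta+\Phi_1\sin\vartheta)$ with $0\le q=O(\lambda_0)$, we have

$$W_3=\frac{\lambda_0}{2}q^2(1+\mu\sin^2\vartheta)-\frac g3q^3A(\vartheta)+o(\lambda_0)q^2,\qquad A=\cos\vartheta\,(1+2\sin^2\vartheta).\tag{18}$$

We use eq. (18) in three ways.

- Since $A\le\sqrt2$, eqs. (8) and (12) give $B\ge B_1[\frac12-o(1)]$.
- Since also $A\le1+\frac32\sin^2\vartheta$, the $\vartheta$-dependent part of eq. (18) is at least $\frac12q^2\sin^2\vartheta\,(\mu\lambda_0-gq)$. This is nonnegative up to $q=3\lambda_0/2g$ if $\mu\ge3/2$. In that case $B\ge B_1[1-o(1)]$.
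- Equation (9) for a line of fixed $\vartheta$ gives $B/B_1\le(1+\mu\sin^2\vartheta)^{5/2}/A^2+o(1)$. This bound is $1+(\frac52\mu-3)\vartheta^2+\cdots$ for small $\vartheta$, and $\frac12(1+\mu/2)^{5/2}$ for $\vartheta=\pi/4$.

Collecting these results, we find for $v\to\infty$

$$\boxed{\begin{aligned}&B/B_1\to1&&\text{if }\mu\ge\tfrac32,\\&\limsup B/B_1<1&&\text{if }\mu<\tfrac65,\\&\tfrac12-o(1)\le B/B_1\le\tfrac12\left(1+\tfrac\mu2\right)^{5/2}+o(1)&&\text{for all }\mu.\end{aligned}}\tag{19}$$

Configurations that are even in $x$ have no $\Phi_1$ component, so their lowest pass is $\simeq B_1$ for all $\mu$. Thus for $\mu<6/5$ the optimal tunneling path is not symmetric about the impurity. The mechanism is the same as for asymmetric solitons in a nonlinear coupler [10].

For $\mu\ll1$ the action is one half of the one-particle value, and nucleation on one side of the impurity attains it. For $M=4$ and $\beta=\pi/4$, the value $\varepsilon_\infty/\varepsilon_T\approx0.725$ of [3] places the departure from $B_1$ between $1-\varepsilon/\varepsilon_c\approx0.28/v^2$ and $0.43/v^2$.

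### 3.5 A Weak Impurity

For small $v$ we use Kato's scaling [5]. Put

$$m=(1-M^2\varepsilon^2)^{1/4},\qquad a=\frac{2m^2}{M^2\varepsilon},\qquad\phi=\phi_0+a\,u(m\tau,mx),\qquad\kappa=\frac{v\sin(\beta-\phi_0)}{am}.$$

As $m\to0$ at fixed $\beta>\pi/2M$ and $\kappa$, the scaled energy becomes

$$E[u]=\int{\rm d}x\left(\tfrac12u'^2+\tfrac12u^2-\tfrac13u^3-fu\right),\qquad f=\kappa\delta(x).\tag{20}$$

Let $u_s$ be the stable solution and $w=u-u_s$. The action is $\frac12Q[w]-\frac13\int w^3$, where

$$Q[w]=\int{\rm d}\tau\,{\rm d}x\left[|\nabla w|^2+(1-2u_s)w^2\right].$$

Its pass has the height

$$F[f]=\frac16\inf_{w\ge0}\frac{Q[w]^3}{(\int w^3)^2}.\tag{21}$$

Indeed, the action is at least $Q/6$ in the region $Q\le6F$, and the ray through $w$ has the maximum $Q^3/6(\int w^3)^2$.

By the Sobolev and trace inequalities, the terms of $S/a^2$ that we dropped are $o(1)(\|w\|_{H^1}^2+\|w\|_{H^1}^4)$. The same region, and rays through bounded $w$, therefore give

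$$B=a^2[F(\kappa)+o(1)],\qquad a^2\simeq\frac{8}{M^2}\left(1-\frac{\varepsilon}{\varepsilon_T}\right).\tag{22}$$

Here $F(\kappa)=F[\kappa\delta]$, which is continuous in $\kappa$ below the threshold because $u_s$ is.

We now apply eq. (8) with $r=\|u\|$. The advantage of this choice is that the lowest energy at fixed $r$ can be found exactly.

Minimize $E-\frac12\|u\|^2$ under the condition $\|u\|\le r$. By rearrangement we may take $u$ nonnegative and symmetric decreasing. A minimizing sequence is bounded in $H^1$ and obeys $u\le r/\sqrt{2|x|}$, so a minimizer exists. It solves $-u''+\omega u-u^2=\kappa\delta$ with $\omega\ge0$.

A positive decaying function cannot be concave on a half-line. Hence $\omega>0$ and $\|u\|=r$. The minimizer is therefore

$$u_t=\tfrac32\omega\,{\rm sech}^2\!\left(\tfrac12\sqrt\omega|x|+y_0\right),\qquad t=\tanh y_0\in(0,1),\qquad\omega=\left[\frac{\kappa}{3t(1-t^2)}\right]^{2/3}.$$

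Its norm and energy are

$$r^2=\kappa\,\frac{(1-t)(2+t)}{t(1+t)},\qquad E(t)=\frac{r^2}{2}-\frac{3\omega}{10}\left[r^2+3\kappa(1-t^2)\right].\tag{23}$$

The norm decreases monotonically in $t$, and ${\rm d}E/{\rm d}(r^2)=(1-\omega)/2$. A stable state exists for $\kappa<\kappa_c=2/\sqrt3$. It is $u_{t_s}$, where $t_s$ is the larger root of $3t(1-t^2)=\kappa$. There is one exit point $t_e<t_s$ with $E(t_e)=E(t_s)$. Equation (8) gives $F\ge\mathcal F$, where

$$\mathcal F(\kappa)=2\int_{t_e}^{t_s}\sqrt{2[E(t)-E(t_s)]}\;\left|\frac{{\rm d}r}{{\rm d}t}\right|{\rm d}t.\tag{24}$$

Equation (9) for the same curve has the same integrand, multiplied by $\|\partial_tu_t\|/|\partial_tr|$. We next bound this factor.

Put $z=\frac12\sqrt\omega|x|$, $y=y_0+z$ and $\nu=1-3t^2$. Then $\partial_tu_t$ is proportional to $Yu_t$, where

$$Y=\nu+(3t-\nu z)\tanh y.$$

The square of the factor is $\langle Y^2\rangle/\langle Y\rangle^2$. The averages are taken over $y>y_0$ with the weight $\rho={\rm sech}^4y$.

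Define $h=\rho(y_0)/\int_{y_0}^\infty\rho=3(1+t)^2/(2+t)$. Integrating by parts with $\rho'=-4\rho\tanh y$ and $\rho''=(20\tanh^2y-4)\rho$, we find

$$\langle Y\rangle=\frac{3(1+2t)}{2(2+t)},\qquad\langle Y^2\rangle=\frac35\nu^2+\frac35th(2-3t^2)+\frac15\left\langle(3t-\nu z)^2\right\rangle.\tag{25}$$

The weight of the region $z>z_1$ is $\exp[-\int_0^{z_1}h(\tanh(y_0+z))\,{\rm d}z]$, and $h$ increases with its argument up to $h(1)=4$. It follows that $\frac14\le\langle z\rangle\le1/h$. It also follows that $\langle z^2\rangle$ is largest at $t=0$, where it equals $(\pi^2-6)/12<\frac13$. With $\nu_-=\max(-\nu,0)$, we have

$$\left\langle(3t-\nu z)^2\right\rangle\le9t^2-\frac32t\nu+\frac{\nu^2}{3}+\frac{t\nu_-(1-t)(5+3t)}{2(1+t)^2}.$$

Substitution into eq. (25) gives

$$\frac{32}{27}\langle Y\rangle^2-\langle Y^2\rangle\ge\frac{t(1-t)}{10(2+t)^2}\left[20+40t+59t^2+39t^3+6t^4-\nu_-(5+3t)\frac{(2+t)^2}{(1+t)^2}\right].$$

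The last term in the bracket vanishes for $t\le\frac12$. For $t>\frac12$ it is at most $400/9$ in magnitude, while the polynomial exceeds 54. The bracket is therefore positive, and for all $0<\kappa<\kappa_c$

$$\boxed{\mathcal F(\kappa)\le F(\kappa)\le\sqrt{32/27}\;\mathcal F(\kappa)<1.09\,\mathcal F(\kappa).}\tag{26}$$

For $\kappa=0$ the same argument holds with $t=0$ and $\omega$ as the parameter, and it gives $\mathcal F(0)=5\sqrt{15}\,\pi/8$. Near $\varepsilon_T$ the clean coefficient $M^2B_0/(1-\varepsilon/\varepsilon_T)$ thus lies between 60.8 and 66.3. The numerical value of NH is 62, and Kato's value $4F(0)=31.00$ agrees with it. Since $F$ is continuous at $\kappa=0$, the exact action has no mismatch with NH in the weak limit.

## 4. Quantum Depinning in the Presence of Many Impurities

We now take $f=\sum_j\kappa_j\delta(x-x_j)$ in eq. (20), with finitely many forces of either sign. We call a decaying static solution stable if $-\partial_x^2+1-2u_s>0$. It is unique, since the difference of two such solutions would be a zero mode of the mean of their operators. When it exists, the implicit function theorem and the argument for eq. (22) give $B\simeq a^2F[f]$ as $m\to0$.

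Let $\mathcal G=\frac12e^{-|x|}$, so that static solutions obey $u=\mathcal G*(f+u^2)$. We denote by $u^\kappa$ the stable solution for the point force $\kappa$.

### 4.1 Comparison with a Point Force

First we show that merging the impurities never raises the action. We use the comparison by rearrangement that goes back to Talenti [11].

Let $f\ge0$ have total mass at most $\kappa<\kappa_c$. Write $u\prec u^\kappa$ if $\int u\varphi\le\int u^\kappa\varphi^*$ for all $\varphi\ge0$, where the star denotes symmetric decreasing rearrangement. This relation is preserved when both sides are squared. By the Riesz inequality it is also preserved under convolution with $\mathcal G$. Moreover $\mathcal G*f\prec\kappa\mathcal G$.

The iteration $u\mapsto\mathcal G*(f+u^2)$, started at zero, therefore increases to a solution $u_s\prec u^\kappa$. Rearranging $w$ in $x$ at each $\tau$ preserves $\int w^3$ and does not raise the gradient term. Hence $Q_f[w]\ge Q_{\kappa\delta}[w^*]$. So $u_s$ is stable, and

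$$F[f]\ge F(\kappa),\qquad\sup u_s\le u^\kappa(0)=\kappa/2t_s<1.\tag{27}$$

Next we show that only the local mass matters. Suppose that the positive part $f_+$ has mass at most $\kappa<\kappa_c$ in every interval of length $D$. Fix $\theta>0$ so small that $\kappa'=\kappa(1-\theta)^{-3/2}<\kappa_c$, and take $D$ large.

Divide the line into blocks of length $D/2$, and each block into $\lfloor\sqrt D\rfloor$ equal pieces. In each block mark a piece of least mass. The marked pieces and the stretches between them form cells, each of mass at most $\kappa$.

Let $f_j$ be the part of $f_+$ in cell $j$, and let $u_j$ be the stable solution of

$$-u_j''+(1-\theta)u_j-u_j^2=f_j.$$

After rescaling, eq. (27) bounds the corresponding action below by $F_\theta=(1-\theta)^2F(\kappa')$. It also bounds $u_j$ by a constant times the mass of $f_j$, and keeps $u_j$ uniformly below $1-\theta$. So $u_j$ decays exponentially away from its cell at a uniform rate.

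The marked pieces have mass $O(D^{-1/2})$, and they separate the stretches by distances of order $\sqrt D$. Hence, on any interval of length $D^{1/4}$, all the $u_j$ except one add up to less than $\theta/4$.

For $\bar u=\sum_ju_j$ it follows that

$$-\bar u''+\bar u-\bar u^2=f_++\theta\bar u-\sum_{i\ne j}u_iu_j\ge f.$$

Thus $\bar u$ is a supersolution. The function $-\mathcal G*f_-$, where $f_-=f_+-f$, is a subsolution below it. There is therefore a solution $u_s\le\bar u$.

Choose a periodic partition $\sum_iJ_i(x)^2=1$ with supports shorter than $D^{1/4}$, whose overlaps cover a fraction $\theta$ of the line. For large $D$ we can make $\sum_iJ_i'^2\le\theta/2$. On each support we then have $1-2u_s-\sum_iJ_i'^2\ge1-\theta-2u_j$ for some $j$. The localization formula [12] gives, for $w\ge0$,

$$Q[w]\ge(6F_\theta)^{1/3}\sum_i\left(\int J_i^3w^3\right)^{2/3}\ge(6F_\theta)^{1/3}\left(\sum_i\int J_i^3w^3\right)^{2/3}.$$

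By averaging over translations of the partition, we can make the last sum at least $(1-\theta)\int w^3$. Hence $u_s$ is stable and $F[f]\ge(1-\theta)^2F_\theta$. Since $\theta$ is arbitrary,

$$F[f]\ge F(\kappa)-o(1)\qquad(D\to\infty),\tag{28}$$

uniformly in the arrangement of the impurities.

Finally we prove a converse. Consider a sequence of forces for which $\mathcal G*f\to\kappa\mathcal G$ locally uniformly. Every static solution obeys $u=\mathcal G*f+\mathcal G*u^2$. By induction, $\liminf u$ is at least each iterate for the point force $\kappa$, locally uniformly.

For $\kappa<\kappa_c$ these iterates increase to $u^\kappa$. A compactly supported test function in eq. (21) then gives

$$\limsup F[f]\le F(\kappa).\tag{29}$$

For $\kappa>\kappa_c$ the iterates are unbounded. Otherwise they would converge to a symmetric decreasing solution with limit 0 or 1 at infinity. The limit 0 requires $\kappa\le\kappa_c$, and the limit 1 is excluded because the solution would be concave on $x>0$.

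Each iterate is at least $e^{-|x|}$ times its value at the origin. So $u$ becomes arbitrarily large on a unit interval, and eventually no solution is stable.

### 4.2 Randomly Placed Impurities

Let the impurities form a Poisson process of density $n$ on a segment of length $L$, in the scaled units. Let $\kappa_j=\bar\kappa s_j$, where the $s_j$ are independent and have a fixed distribution on $[-1,1]$ whose support contains 1. Uniformly distributed impurity phases correspond to $\bar\kappa=v/am$. Define

$$\Lambda=\ln\frac1{n\bar\kappa},\qquad\zeta=\frac{\ln L}{\Lambda}.$$

We let $\Lambda\to\infty$ in either of two ways:

- (a) $\bar\kappa$ is fixed, and $\zeta>1$ is fixed and not an integer. This is the dilute limit.
- (b) $\bar\kappa\to0$ with $\zeta\bar\kappa$ fixed. Here the density may be finite or even large.

In both cases put $\kappa_*=\lim\lfloor\zeta\rfloor\bar\kappa$. The counting below is of the kind used for the spectral tail of attractive Poisson impurities [13].

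Fix $D$ and a small $\theta$, and consider integers $k$ with $k\bar\kappa$ of order one. An interval of length $2D$ holds at least $k$ impurities with probability at most

$$(2eDn/k)^k=e^{-k[\Lambda+O(1)]}.$$

Take $k=\lfloor\zeta\rfloor+1$ in case (a), and $k=\lceil(1+\theta)\zeta\rceil$ in case (b). We sum over $L/D+1$ overlapping intervals. With probability tending to one, every interval of length $D$ then carries a total absolute force of at most $(1+\theta)\kappa_*$. This is the hypothesis of eq. (28).

Now take $k=\lfloor\zeta\rfloor$ in case (a), and $k=\lfloor(1-\theta)\zeta\rfloor$ in case (b). Call a block of length $2D$ good if it meets two conditions. It has exactly $k$ impurities with $s_j>1-1/D$ within $1/D$ of its center. Its other impurities have a total absolute force below $1/D$.

The two conditions are independent. The second has probability tending to one, because the mean force is at most $2Dn\bar\kappa\to0$. The first has probability $e^{-cn}(cn)^k/k!\ge e^{-k[\Lambda+O(1)]}$, where $c$ depends on $D$. Among $\lfloor L/2D\rfloor$ independent blocks there is therefore a good one, with probability tending to one.

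The forces outside this block contribute $O(e^{-D})$ to $\mathcal G*f$ near its center. As $D\to\infty$ and $\theta\to0$, we thus have $\mathcal G*f\to\kappa_*\mathcal G$ around that center. This is the hypothesis of eq. (29). We obtain

$$\boxed{F[f]\to F(\kappa_*)\ \text{ in probability if }\kappa_*<\kappa_c,\qquad\kappa_*=\lim\bar\kappa\left\lfloor\frac{\ln L}{\ln(1/n\bar\kappa)}\right\rfloor.}\tag{30}$$

If $\kappa_*>\kappa_c$, the probability that a stable state exists tends to zero.

The chain therefore behaves like a single impurity that is $k=\lfloor\zeta\rfloor$ times stronger than the optimal one, and eq. (26) gives its action. In the dilute limit the one-impurity description proposed in [4, 5] holds for $1<\zeta<2$, that is, for $L$ between $1/n$ and $1/n^2$. It fails in longer chains. Since $\bar\kappa\propto(1-\varepsilon/\varepsilon_T)^{-3/4}$, the shift of the threshold is $k^{4/3}$ times the shift due to one optimal impurity.

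## 5. Conclusion and Discussions

We have determined the WKB exponent of a commensurate CDW with impurities by bounding the action of the full phase field. One impurity lowers the action exactly when it pulls the uniform state forward, whether or not it binds a fluctuation mode. When it lowers the threshold, the action vanishes there with the exponent 5/4 and the coefficient in eq. (16). For a strong impurity this law is confined to a window of width $v^{-2}$, beyond which the tunneling becomes asymmetric. For weak impurities the function (24) describes both a single impurity and a long random chain.

Some points remain open. We have located the symmetry breaking only between $\mu=6/5$ and $3/2$. We have not found the threshold coefficient in the borderline case $\beta=\pi/2M$. Equation (30) is derived in the scaling model (20), under the condition $n\bar\kappa\to0$. It describes the first escape from the initial state, and not the later motion of the solitons.

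All our results concern the exponent for large $C/\hbar$. In a finite sample, nucleation in the clean regions carries a prefactor proportional to the length, and must be compared with the impurity contribution as discussed in [5]. Dissipation and three-dimensional coupling are not included.

## References

1. J. S. Langer, Ann. Phys. (N.Y.) **41** (1967) 108; S. Coleman, Phys. Rev. D **15** (1977) 2929.
2. S. Nakaya and K. Hida, J. Phys. Soc. Jpn. **55** (1986) 3768. The numerical coefficient is quoted from [4].
3. M. Yumoto, H. Fukuyama and H. Matsukawa, arXiv:cond-mat/9802024.
4. M. Yumoto, H. Fukuyama, H. Matsukawa and N. Nagaosa, arXiv:cond-mat/0005208.
5. T. Kato, arXiv:cond-mat/0102375. His $\tilde\varepsilon$ and $\tilde B$ are our $2\kappa$ and $4F$.
6. J. R. Espinosa, R. Jinno, T. Konstandin, S. Matake and T. Miyachi, arXiv:2604.26795; R. Jinno and S. Matake, arXiv:2612.18442.
7. I. Dasgupta, arXiv:hep-ph/9610403; R. Sato and M. Takimoto, arXiv:1707.01099; A. R. Brown, arXiv:1711.07712.
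8. T. Banks, C. M. Bender and T. T. Wu, Phys. Rev. D **8** (1973) 3346.
9. H. Berestycki, T. Gallouët and O. Kavian, C. R. Acad. Sci. Paris Sér. I **297** (1983) 307; L. Jeanjean and K. Tanaka, Proc. Amer. Math. Soc. **131** (2003) 2399.
10. N. Akhmediev and A. Ankiewicz, Phys. Rev. Lett. **70** (1993) 2395.
11. G. Talenti, Ann. Scuola Norm. Sup. Pisa **3** (1976) 697. For the rearrangement inequalities see E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (AMS, 2001).
12. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.
13. L. A. Pastur, Theor. Math. Phys. **32** (1977) 615.
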